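\documentclass{lmcs}

\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{stmaryrd}
\usepackage[T1]{fontenc}
\usepackage{hyperref}

\newcommand{\cat}[1]{\ensuremath{\mathbf{#1}}}
\newcommand{\RV}{\cat{RV}}
\newcommand{\Sb}{\cat{Sbs}}
\newcommand{\Cpo}{\cat{Cpo}}
\newcommand{\Ker}{\mathcal{K}}
\newcommand{\R}{\ensuremath{\mathbb{R}}}
\newcommand{\N}{\ensuremath{\mathbb{N}}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\kto}{\rightsquigarrow}
\newcommand{\bind}{\mathbin{\gg\!=}}
\newcommand{\tick}{{\triangleright}}
\newcommand{\sem}[1]{\llbracket{#1}\rrbracket}
\newcommand{\ret}{\mathrm{return}\,}
\newcommand{\cls}{\mathrm{cls}}
\newcommand{\run}{\mathrm{run}}
\newcommand{\dis}{\mathrm{dis}}
\newcommand{\app}{\mathrm{app}}
\newcommand{\toreal}{\mathrm{real}}
\newcommand{\Val}{\mathrm{Val}}
\newcommand{\Comp}{\mathrm{Comp}}
\newcommand{\kw}[1]{\mathbf{#1}}

\begin{document}

\title{A Reflexive Domain with Exact Conditioning}
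\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We construct a model of the untyped $\lambda$-calculus with continuous distributions in which exact conditioning, on an observation that may have probability zero, is a primitive. The model lives in a cartesian closed category of domains of random variables with a commutative monad of measures. Its central property is a Radon--Nikodym theorem at all types: integration is an embedding, and disintegration is the corresponding Scott-continuous projection. We prove the model adequate for an operational semantics, whichever versions of the densities that semantics uses. The primitive delivers the unnormalized posterior as a random variable. Both features are forced. Normalization is incompatible with Scott continuity, and no cartesian closed model of Borel probability can deliver a posterior over functions as a function of the joint distribution and the observation.
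\end{abstract}

\maketitle

\section{Introduction}
A probabilistic program is usually written in order to be conditioned. One describes how hidden quantities give rise to an observation, and asks for their distribution once the observation is known. If the observation is a real number, each of its values typically has probability zero, and the answer is a disintegration. This is called \emph{exact conditioning}. It is not computable in general \cite{AFR19}, but one can still ask whether it has a compositional meaning in a language with higher-order functions and recursion.

Without exact conditioning, the combination of higher types, recursion and continuous distributions is by now well understood. There are models in cones \cite{EPT18} and in quasi-Borel predomains \cite{HKSY17,VKS19}, and the Jung--Tix problem for continuous domains has recently been solved \cite{CKL26,XSZ26}. Some models support soft conditioning, where the programmer supplies a likelihood as a weight, and nested soft queries have been combined with recursion operationally \cite{ZA22}. Exact conditioning has been treated for first-order programs \cite{SR17,SS21}, on spaces of traces \cite{Saad26}, and in the linear higher-order setting of Dahlqvist and Kozen \cite{DK20}. There are disintegration theorems for s-finite kernels \cite{VO18} and for suitable quasi-universal spaces \cite{Forre21}, while quasi-Borel spaces lack conditionals in general \cite{SSSW21,FGH23}. We know of no earlier cartesian closed model with recursion in which exact conditioning is an operation on distributions over arbitrary types.

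Following Scott's proposal \cite{Scott14} and its development in \cite{Bacci18,Amorim21}, Furber, Mardare, Panangaden and Scott \cite{FMPS} interpreted the pure $\lambda$-calculus in domain-valued random variables taken modulo null sets. They proposed three further steps: to add probabilistic choice, to relate the result to an operational semantics, and to make conditioning a primitive. We carry out all three for call-by-value, in a category designed so that their posets $L^0$ of random variables become a type constructor.

The category is cartesian closed and has a commutative monad $T$ of measures. Our main result, Theorem~\ref{RNTheorem}, says that for every $\sigma$-finite measure $\nu$ on a standard Borel space $X$ and \emph{every} object $Y$, integration and disintegration form an embedding--projection pair
\[
L^0(\nu;TY) \rightleftarrows T(X \times Y).
\]
In particular disintegration is Scott continuous, so it can be used inside recursive definitions. Taking $Y$ to be a solution of $D \cong \R + (D \to TD)$ gives a model of the untyped $\lambda$-calculus in which posteriors are first-class values. They may range over functions and over other posteriors, and conditioning may be nested to unbounded depth. We prove this model adequate (Theorem~\ref{AdequacyTheorem}). An operational semantics has to choose versions of densities on null sets, and it follows from adequacy that no program can detect these choices.

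The primitive draws an observation from $\nu$ and returns it together with its unnormalized posterior. One might prefer a normalized posterior, or a function that can be applied to any observation. Section~\ref{LimitsSection} shows that each of these contradicts Scott continuity. The second is impossible for a stronger reason, unrelated to order: when $Y$ is a function type it cannot be done in any cartesian closed model of Borel probability (Theorem~\ref{NoFunctionTheorem}).

Several ingredients come from earlier work. Unnormalized disintegration with respect to a base measure is the operation of Shan and Ramsey \cite{SR17}. The view of the posterior as a random distribution appears in \cite{Jacobs17,Tavares19}. Sheaves of random variables were introduced by Simpson \cite{Simpson17} and are used for program semantics in \cite{HWR26}; see \cite{DE24} for another category of random variables, and \cite{MMS22} for concrete sheaves of cpos. Our monad is a cpo-enriched form of the Kan extension construction of \cite{Day70,Power06}, which was applied to probability in \cite{Ackerman24}. The adequacy proof uses the methods of Pitts \cite{Pitts96} and of Appel and McAllester \cite{AM01}.

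\section{Background on Kernels}
\label{KernelSection}
A \emph{cpo} is a poset in which increasing sequences have suprema; it need not have a bottom element. A map is \emph{(Scott) continuous} if it is monotone and preserves these suprema. The category $\Cpo$ is complete, cocomplete and cartesian closed. We call a subset of a cpo \emph{inductive} if it is closed under suprema of increasing sequences.

The letters $\Gamma,\Omega,A,B,X$ denote standard Borel spaces, possibly empty. With Borel maps they form an essentially small category $\Sb$. A \emph{kernel} $k : \Gamma \kto \Omega$ always means an s-finite kernel, that is, a countable sum of subprobability kernels. Kernels form a symmetric monoidal category, which is to say that they are closed under composition and products and satisfy Fubini's theorem \cite{Staton17}. We write $\delta_f$ for the kernel of a map $f$ and $\delta$ for the identity kernel, and we put
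\[
f_*k = \delta_f \circ k, \qquad k \cdot g = k \circ \delta_g, \qquad \langle k,l \rangle(\gamma) = k(\gamma) \otimes l(\gamma).
\]
For Borel $u : \Gamma \times \Omega \to [0,\infty]$, the kernel $uk$ has density $u(\gamma,-)$ with respect to $k(\gamma)$. It is s-finite because $u$ is a countable sum of $[0,1]$-valued Borel functions.

We use two classical facts about subprobability kernels \cite[Chapter 1]{Kallenberg17}.
\begin{itemize}
\item[(K1)] Given $p,r : \Gamma \kto \Omega$, there are a Borel set $W \subseteq \Gamma \times \Omega$ and a Borel function $u$ such that $1_W r = r$ and $1_W p = ur$.
\item[(K2)] Given $r : \Gamma \kto X \times \Omega$ with marginal $r_X$, there is a subprobability kernel $p : \Gamma \times X \kto \Omega$ such that $r(\gamma)(dx,d\omega) = r_X(\gamma)(dx)\,p(\gamma,x)(d\omega)$.
\end{itemize}

\begin{lem}
\label{KernelLemma}\hfill
\begin{enumerate}[(i)]
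\item Countably many kernels $k_i : \Gamma \kto \Omega$ can be written $k_i = u_i r$ with a single subprobability kernel $r$.
\item For $k_1,k_2 : \Gamma \kto \Omega$, the set $\{\gamma \mid k_1(\gamma) \leq k_2(\gamma)\}$ is Borel.
\item The kernels $\Gamma \kto \Omega$, ordered pointwise, form a cpo $\Ker(\Gamma,\Omega)$ with least element $0$. Composition and pairing are continuous.
\end{enumerate}
\end{lem}
\begin{proof}
Write each $k_i$ as a sum of subprobability kernels, list all the summands as $p_1,p_2,\ldots$, and let $r = \sum_j 2^{-j}p_j$. By (K1) each $p_j$ has a Borel density with respect to $r$, and adding these densities gives (i). Two measures with $[0,\infty]$-valued densities relative to a $\sigma$-finite measure are ordered iff their densities are ordered almost everywhere. So the set in (ii) is the set of $\gamma$ with $r(\gamma)\{\omega \mid u_1(\gamma,\omega) > u_2(\gamma,\omega)\} = 0$, which is Borel. For the same reason the pointwise supremum of an increasing sequence $u_i r$ is the kernel $(\sup_i u_i)r$. Continuity of the operations is the monotone convergence theorem.
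\end{proof}

Until the end of Section~\ref{RNSection} we fix a $\sigma$-finite measure $\nu$ on $X$.

\begin{defi}
A Borel set $W \subseteq \Gamma \times X$ is \emph{full} if for every $\gamma$ the set $\{x \mid (\gamma,x) \notin W\}$ is $\nu$-null. For $l : \Gamma \times X \kto \Omega$ define $\nu \ltimes l : \Gamma \kto X \times \Omega$ by
\[
(\nu \ltimes l)(\gamma)(dx,d\omega) = \nu(dx)\,l(\gamma,x)(d\omega).
\]
We say that $l$ is a \emph{density} of $k : \Gamma \kto X \times \Omega$ if $\nu \ltimes l = 1_{W \times \Omega}\,k$ for some full $W$.
\end{defi}

Thus a density disintegrates the part of $k$ whose marginal is absolutely continuous. Countable intersections of full sets are full, and the equation defining a density persists when $W$ is replaced by a smaller full set. The next lemma is a form of the Radon--Nikodym theorem; compare \cite{VO18}.

\begin{lem}
\label{DensityLemma}\hfill
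\begin{enumerate}[(i)]
\item Every $k : \Gamma \kto X \times \Omega$ has a density.
\item If $l,l'$ are densities of $k \leq k'$, then $l \leq l'$ on a full set. In particular two densities of $k$ agree on a full set.
\item If $k_i$ increases to $k$, and $l_i,l$ are densities of $k_i,k$, then $l_i$ increases to $l$ on a full set.
\item If $l$ is a density of $k$, then $f_*l$ is a density of $(\id \times f)_*k$, and $l \cdot (g \times \id)$ is a density of $k \cdot g$.
\end{enumerate}
\end{lem}
\begin{proof}
(i) Write $k = ur$ with $r$ a subprobability kernel, and take $p$ as in (K2). Applying (K1) to $r_X$ and a subprobability measure equivalent to $\nu$ gives a full $W$ and a Borel $v$ with $1_W r_X = v\nu$. Then $l(\gamma,x)(d\omega) = v(\gamma,x)\,u(\gamma,x,\omega)\,p(\gamma,x)(d\omega)$ is a density.

(ii) Using one full set for both densities, we get $\nu \ltimes l \leq \nu \ltimes l'$. Write $l = ur$ and $l' = u'r$ by Lemma~\ref{KernelLemma}. For each $\gamma$ the measure $(\nu \ltimes r)(\gamma)$ is $\sigma$-finite, so $u \leq u'$ almost everywhere with respect to it. Hence $l(\gamma,x) \leq l'(\gamma,x)$ for $\nu$-almost all $x$. The set of such $(\gamma,x)$ is Borel by Lemma~\ref{KernelLemma}~(ii).

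(iii) There is one full set $W$ on which the $l_i$ increase and for which $\nu \ltimes l_i = 1_{W \times \Omega}\,k_i$ for all $i$. By monotone convergence, the kernel equal to $\sup_i l_i$ on $W$ and to $0$ elsewhere is a density of $k$. Now use (ii).

Part (iv) is immediate from the definition.
\end{proof}

\section{Domains of Random Variables}
\label{CategorySection}
We describe a domain by giving, for each sample space, the cpo of random variables with values in it.

\begin{defi}
An \emph{rv-domain} is a functor $Y : \Sb^{\mathrm{op}} \to \Cpo$ such that, for every countable Borel partition $\Gamma = \bigsqcup_i \Gamma_i$, the restriction map $Y(\Gamma) \to \prod_i Y(\Gamma_i)$ is an isomorphism. This includes the empty partition, so $Y(\emptyset)$ is a singleton. For $y \in Y(\Gamma)$ and $g : \Omega \to \Gamma$ we write $y \cdot g$ for $Y(g)(y)$. The category $\RV$ has rv-domains as objects and natural transformations, ordered pointwise, as morphisms.
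\end{defi}

A standard Borel space $A$ is an rv-domain, with $A(\Gamma)$ the discretely ordered set of Borel maps $\Gamma \to A$. A countably based continuous dcpo $C$ gives the rv-domain $\Gamma \mapsto \mathcal{L}^0(\Gamma;C)$ of measurable maps, ordered pointwise.

\begin{prop}
The category $\RV$ is cartesian closed and has limits and binary coproducts. Its hom-sets are cpos, and composition, products, coproducts and exponentials act continuously on them.
\end{prop}
\begin{proof}
Limits are computed pointwise. The exponential is $(Y \to Z)(\Gamma) = \RV(\Gamma \times Y,Z)$. Evaluation sends $(h,y)$ to $h(\id,y)$, which we write $h(y)$. The transpose of $\phi : U \times Y \to Z$ sends $u$ to $(g,y) \mapsto \phi(u \cdot g,y)$. The exponential is an rv-domain because a map $\Omega \to \bigsqcup_i \Gamma_i$ partitions $\Omega$, and elements of $Z$ can be glued along this partition. The coproduct is
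\[
(Y+Z)(\Gamma) = \bigsqcup_{\Gamma_0 \subseteq \Gamma \text{ Borel}} Y(\Gamma_0) \times Z(\Gamma \setminus \Gamma_0),
\]
with copairing defined by gluing. The continuity statements can be read off these formulas.
\end{proof}

By the Yoneda lemma, $(A \to Z)(\Gamma) \cong Z(\Gamma \times A)$ for standard Borel $A$.

A measure on $Y$ will be presented by a measure on a sample space together with a random variable. We identify two presentations only when changes of sample space and passage to limits force us to. This differs from the monads of \cite{HKSY17,VKS19}, which identify presentations having the same integrals.

\begin{defi}
For an rv-domain $Y$, let $TY(\Gamma)$ be the coend $\int^{\Omega} \Ker(\Gamma,\Omega) \times Y(\Omega)$ in $\Cpo$. That is, $TY(\Gamma)$ is the universal cpo with continuous maps $[-,-] : \Ker(\Gamma,\Omega) \times Y(\Omega) \to TY(\Gamma)$, one for each $\Omega$, such that
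\begin{equation}
\label{CoendEqn}
[f_*k,\,y] = [k,\,y \cdot f]
\end{equation}
for all $k : \Gamma \kto \Omega'$, $f : \Omega' \to \Omega$ and $y \in Y(\Omega)$. The elements $[k,y]$ are called \emph{generators}.
\end{defi}

\begin{lem}
\label{InductionLemma}
An inductive subset of $TY(\Gamma)$ that contains the generators is all of $TY(\Gamma)$.
\end{lem}
\begin{proof}
The least such subset $C$ is a cpo through which the maps $[-,-]$ factor continuously. The universal property gives a map $TY(\Gamma) \to C$ whose composite with the inclusion is the identity.
\end{proof}

An equation or inequality between continuous maps can therefore be checked on generators, one argument at a time. Since products in $\Cpo$ preserve colimits in each variable, continuous maps of several arguments can also be \emph{defined} on generators, by any continuous formula respecting \eqref{CoendEqn}. In particular, for $k : \Gamma \kto \Omega$ we define
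\[
\textstyle\int_k : TY(\Omega) \to TY(\Gamma), \qquad \int_k [l,y] = [l \circ k,\,y].
\]
The element $\int_k t$ is continuous in $(k,t)$, and $\int_\delta = \id$ and $\int_k \int_l = \int_{l \circ k}$. We make $TY$ a functor by $t \cdot g = \int_{\delta_g} t$. Applying \eqref{CoendEqn} to $\emptyset \to \Omega$ shows that all generators $[0,y]$ are equal. Their common value $0$ is the least element, by Lemma~\ref{InductionLemma}, and each $\int_k$ preserves it.

\begin{lem}
$TY$ is an rv-domain.
\end{lem}
\begin{proof}
The only generator of $TY(\emptyset)$ is $0$. For $\Gamma = \Gamma_1 \sqcup \Gamma_2$, define a map $TY(\Gamma_1) \times TY(\Gamma_2) \to TY(\Gamma)$ by
\[
([k_1,y_1],[k_2,y_2]) \mapsto [k_1 \sqcup k_2,\,y],
\]
where $k_1 \sqcup k_2 : \Gamma \kto \Omega_1 \sqcup \Omega_2$ and $y$ is glued from $y_1$ and $y_2$. On generators this is inverse to restriction, by \eqref{CoendEqn} for the injections $\Omega_i \to \Omega_1 \sqcup \Omega_2$ and for the codiagonal $\Omega \sqcup \Omega \to \Omega$. This settles finite partitions.

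Now let $\Gamma = \bigsqcup_{i \in \N}\Gamma_i$. Given $t_i \in TY(\Gamma_i)$, let $s_n$ be glued from $t_0,\ldots,t_n$ and from $0$ on the remainder. Then $\sup_n s_n$ depends continuously on $(t_i)$ and restricts to $t_i$ on $\Gamma_i$. If the $t_i$ are the restrictions of some $t$, then $s_n = \int_{k_n} t$, where $k_n$ is $\delta$ on $\Gamma_0 \cup \dots \cup \Gamma_n$ and $0$ elsewhere. As $k_n$ increases to $\delta$, we get $\sup_n s_n = t$.
\end{proof}

\begin{thm}
\label{MonadTheorem}
$T$ is a commutative monad on $\RV$, and acts continuously on hom-sets. For standard Borel $A$ we have $TA(\Gamma) \cong \Ker(\Gamma,A)$, and the Kleisli category of $T$ restricted to standard Borel spaces is the symmetric monoidal category of kernels.
\end{thm}
\begin{proof}
Define the action on morphisms, the unit, the multiplication and $\psi : TY \times TZ \to T(Y \times Z)$ by
\begin{align*}
T\phi\,[k,y] &= [k,\phi(y)], & \eta(y) &= [\delta,y], \\
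\mu[k,t] &= \textstyle\int_k t, & \psi([k,y],[l,z]) &= [\langle k,l \rangle,\,(y \cdot \pi_1,z \cdot \pi_2)].
\end{align*}
These formulas are continuous, also in $\phi$. They respect \eqref{CoendEqn} and commute with restriction.

We check the laws of a symmetric monoidal monad on generators. The unit laws are $\int_\delta t = t$ and $\int_k[\delta,y] = [k,y]$. Associativity at $[k,[l,t]]$ is $\int_k\int_l t = \int_{l \circ k} t$. The associativity, unit and symmetry laws for $\psi$ follow from those for products of kernels and \eqref{CoendEqn}. The law $\psi(\eta y,\eta z) = \eta(y,z)$ is \eqref{CoendEqn} for the diagonal. Finally, the law $\psi \circ (\mu \times \mu) = \mu \circ T\psi \circ \psi$ at $([k,[k',y]],[l,[l',z]])$ reduces to
\[
\langle k' \circ k,\,l' \circ l \rangle = (k' \otimes l') \circ \langle k,l \rangle,
\]
which is Fubini's theorem. A symmetric monoidal monad is commutative \cite{Kock72}.

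For standard Borel $A$, the maps $[k,a] \mapsto a_*k$ and $k \mapsto [k,\id]$ are mutually inverse. They carry Kleisli composition and $\psi$ to composition and pairing of kernels.
\end{proof}

We write $t \bind h$, or $(y \leftarrow t;\,h(y))$, for monadic sequencing, and $\ret y$ for $\eta(y)$. Say that $k : \Gamma \kto \Omega$ \emph{lies over} $g : \Omega \to \Gamma$ if each $k(\gamma)$ is concentrated on $g^{-1}(\gamma)$. Every generator has such a presentation, since $[k,y] = [\langle \delta,k \rangle,y \cdot \pi_2]$. If $k$ lies over $g$ then $\langle \delta,k \rangle = (g,\id)_*k$, so for $h \in (Y \to TZ)(\Gamma)$ the definitions give
\begin{equation}
\label{BindEqn}
[k,y] \bind h = \textstyle\int_k (h \cdot g)(y).
\end{equation}

\section{Disintegration at All Types}
\label{RNSection}
We now pass to random variables modulo null sets.

\begin{defi}
Let $Z$ be an rv-domain. Consider pairs $(W,z)$ with $W \subseteq \Gamma \times X$ full and $z \in Z(W)$. Put $(W,z) \leq (W',z')$ if $z \leq z'$ after restriction to some full subset of $W \cap W'$. We define $L^0(\nu;Z)(\Gamma)$ to be the poset obtained from this preorder. A map $g : \Gamma' \to \Gamma$ acts by pulling back along $g \times \id$.
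\end{defi}

Countably many inequalities in $L^0(\nu;Z)(\Gamma)$ hold on one full set $W$. So an increasing sequence has a supremum, computed in $Z(W)$ for a suitable $W$. Full sets and elements over them can be glued along countable partitions of $\Gamma$. Hence $L^0(\nu;Z)$ is an rv-domain. For $Z = \mathcal{L}^0(-;C)$, its value at the one-point space is the poset $L^0(X;C)$ studied in \cite{FMPS}.

There are two evident morphisms
\[
(X \to Z) \xrightarrow{\ \cls\ } L^0(\nu;Z) \xrightarrow{\ \run\ } T(X \times Z).
\]
The first sends $z \in Z(\Gamma \times X)$ to its class. The second is $\run(W,z) = [\nu_W,(\pi_X,z)]$, where $\nu_W : \Gamma \kto W$ is $\gamma \mapsto \delta_\gamma \otimes \nu$. It is well defined by \eqref{CoendEqn}, because an inclusion $W' \subseteq W$ of full sets pushes $\nu_{W'}$ to $\nu_W$, and it is continuous because suprema are computed on one full set. When $Z = TY$, every component of $\cls$ is surjective, as we can extend by $0$ outside $W$.

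We define \emph{integration} $I : L^0(\nu;TY) \to T(X \times Y)$ by
\[
I(z) = \bigl((x,t) \leftarrow \run(z);\ y \leftarrow t;\ \ret(x,y)\bigr).
\]
Thus $I(\cls\,h) = (x \leftarrow \nu;\ y \leftarrow h(x);\ \ret(x,y))$. For a generator $[l,y]$ of $TY(\Gamma \times X)$, with $l : \Gamma \times X \kto \Omega$, this is
\begin{equation}
\label{IEqn}
I(\cls[l,y]) = [\nu \ltimes l,\,(\pi_X,\,y \cdot \pi_\Omega)].
\end{equation}
The \emph{marginal} of $m \in T(X \times Y)(\Gamma)$ is the kernel $m_X = T\pi_X(m) : \Gamma \kto X$.

\begin{thm}[Radon--Nikodym at all types]
\label{RNTheorem}
For every rv-domain $Y$ there is a unique morphism $\partial : T(X \times Y) \to L^0(\nu;TY)$ such that
\[
\partial \circ I = \id \qquad\text{and}\qquad I \circ \partial \leq \id.
\]
It is natural in $Y$. For $m \in T(X \times Y)(\Gamma)$, we have $I(\partial m) = m$ iff $m_X(\gamma)$ is absolutely continuous with respect to $\nu$ for every $\gamma$.
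\end{thm}
\begin{proof}
A generator of $T(X \times Y)(\Gamma)$ has the form $[k,(\xi,y)]$ with $k : \Gamma \kto \Omega$, $\xi : \Omega \to X$ and $y \in Y(\Omega)$. Choose a density $l$ of $(\xi,\id)_*k : \Gamma \kto X \times \Omega$, and put
\begin{equation}
\label{PartialEqn}
\partial[k,(\xi,y)] = \cls[l,y].
\end{equation}
By Lemma~\ref{DensityLemma}~(ii), the right side does not depend on the choice of $l$. By (ii) and (iii) of that lemma and continuity of $[-,-]$, it is continuous in $(k,\xi,y)$; note that $\xi$ is constant along an increasing sequence.

To see that it respects \eqref{CoendEqn}, let $k = f_*k'$ and let $l'$ be a density of $(\xi \circ f,\id)_*k'$. Since
\[
(\xi,\id)_*k = (\id \times f)_*(\xi \circ f,\id)_*k',
\]
Lemma~\ref{DensityLemma}~(iv) allows us to take $l = f_*l'$, and then $[l,y] = [l',y \cdot f]$. So \eqref{PartialEqn} extends to a continuous map on $T(X \times Y)(\Gamma)$. On generators it commutes with restriction in $\Gamma$, again by Lemma~\ref{DensityLemma}~(iv), and with morphisms $Y \to Y'$. Therefore $\partial$ is a morphism, natural in $Y$.

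As $\cls$ is surjective, to prove $\partial \circ I = \id$ it suffices to prove $\partial \circ I \circ \cls = \cls$ on a generator $[l,y]$. Let $\tilde l : \Gamma \times X \kto X \times \Omega$ be a density of $(\pi_X,\id)_*(\nu \ltimes l)$. Then $(\pi_\Omega)_*\tilde l$ and $l$ are both densities of $\nu \ltimes l$, so they agree on a full set. By \eqref{IEqn},
\[
\partial I(\cls[l,y]) = \cls[\tilde l,\,y \cdot \pi_\Omega] = \cls[(\pi_\Omega)_*\tilde l,\,y] = \cls[l,y].
\]
In the other direction, for a generator $m = [k,(\xi,y)]$ there is a full $W$ with
\begin{equation}
\label{DeflationEqn}
I(\partial m) = [1_{W \times \Omega}\,(\xi,\id)_*k,\,(\pi_X,y \cdot \pi_\Omega)] \leq [(\xi,\id)_*k,\,(\pi_X,y \cdot \pi_\Omega)] = m.
\end{equation}
So $I \circ \partial \leq \id$. If $\partial'$ has the same two properties then $\partial' = \partial I \partial' \leq \partial$, and symmetrically, which gives uniqueness.

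The marginal of $I(\cls\,h)$ is $u\nu$, where $u(\gamma,x)$ is the total mass of $h$ at $(\gamma,x)$, so it is absolutely continuous. Conversely, consider the set of $m$ satisfying the implication ``if $m_X$ is absolutely continuous then $I(\partial m) = m$''. It contains the generators, since absolute continuity of $\xi_*k$ makes \eqref{DeflationEqn} an equality. It is inductive, since absolute continuity passes from a supremum to the terms of the sequence and $I \circ \partial$ is continuous. Lemma~\ref{InductionLemma} finishes the proof.
\end{proof}

The conditioning primitive is obtained by composing with $\run$, which removes $L^0$ from the type.

\begin{cor}
\label{DisCor}
The morphism $\dis_\nu = \run \circ \partial : T(X \times Y) \to T(X \times TY)$ satisfies, for variables $h : X \to TY$ and $m : T(X \times Y)$,
\begin{align}
\dis_\nu\bigl(x \leftarrow \nu;\ y \leftarrow h(x);\ \ret(x,y)\bigr) &= \bigl(x \leftarrow \nu;\ \ret(x,h(x))\bigr), \label{DisOne}\\
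\bigl((x,t) \leftarrow \dis_\nu(m);\ y \leftarrow t;\ \ret(x,y)\bigr) &\leq m. \label{DisTwo}
\end{align}
Equality holds in \eqref{DisTwo} iff $m_X$ is absolutely continuous with respect to $\nu$. \qed
\end{cor}

By naturality for $Y \to 1$, the total mass of the posterior $t$ is the density of $m_X$ at $x$. In particular, if $\nu = m_X$ then $t$ is the usual conditional probability measure.

The observation can also come from a second program. Let $m' : T(X \times Y')$ have an absolutely continuous marginal. Since $L^0(\nu;-)$ preserves finite products, we may form
\[
(x,t,t') \leftarrow \run(\partial m,\partial m');\ y' \leftarrow t';\ \ret(x,y',t).
\]
This produces $(x,y')$ with distribution $m'$, together with the posterior $t$ of $m$ at the datum $x$.

\section{A Model of Untyped Lambda-Calculus with Conditioning}
\label{ModelSection}

\subsection{The Reflexive Domain}
\begin{prop}
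\label{ReflexiveProp}
There is an rv-domain $F$ such that, with $D = \R + F$, we have $F \cong (D \to TD)$. Under this isomorphism $\id_F = \sup_n \varepsilon_n$, where $\varepsilon_n$ is the increasing sequence
\[
\varepsilon_0(f) = \lambda d.\,0, \qquad \varepsilon_{n+1}(f) = T(\id + \varepsilon_n) \circ f \circ (\id + \varepsilon_n).
\]
\end{prop}
\begin{proof}
The functor $H(F^-,F^+) = (\R + F^-) \to T(\R + F^+)$ is continuous on hom-sets. Let $F_0 = 1$ and $F_{n+1} = H(F_n,F_n)$. The element $\lambda d.\,0$ and the map to $1$ form an embedding--projection pair between $F_0$ and $F_1$, and applying $H$ gives such a pair between each $F_n$ and $F_{n+1}$. Let $F$ be the limit of the projections. In a category enriched in $\Cpo$, a cone over such a chain is limiting iff it consists of projections whose associated idempotents have the identity as supremum \cite{SP82}. This condition is preserved by $H$. Hence $F \cong H(F,F)$, and the idempotents are the $\varepsilon_n$.
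\end{proof}

\subsection{The Language and Its Interpretation}
Fix any countable set of kernels $\kappa : \R^j \kto \R$ and any countable set of $\sigma$-finite measures $\nu$ on $\R$. The kernels may include Borel functions, sampling from parametrized distributions, and $\mathrm{score}(r) = |r|\,\delta_0$.

\begin{defi}
The \emph{source values} and \emph{source computations} are given by the following grammar, where $r \in \R$.
\begin{align*}
U,V ::={}& x \mid r \mid \lambda x.M \\
M,N ::={}& \kw{return}\ V \mid \kw{let}\ x = M\ \kw{in}\ N \mid V\,U \mid \kappa(V_1,\ldots,V_j) \mid \kw{if}\ V\ \kw{then}\ M\ \kw{else}\ N \\
& \mid \kw{observe}_\nu(M,V)\ \kw{as}\ (x,p)\ \kw{in}\ N
\end{align*}
\end{defi}

In the last construct, $M$ is a prior over arbitrary values, and $V$ is a possibly random function that produces a real observation from such a value. In $N$, the variable $x$ is bound to the observation, and $p$ to a function that ignores its argument and samples from the posterior. The language is untyped, so recursion is available through a call-by-value fixed-point combinator.

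Define $\app : D \times D \to TD$ and $\toreal : D \to T\R$ by cases on $D = \R + F$:
\[
\app(r,d) = 0, \qquad \app(f,d) = f(d), \qquad \toreal(r) = \ret r, \qquad \toreal(f) = 0.
\]

\begin{defi}
A source value with $j$ free variables denotes a morphism $D^j \to D$, and a source computation denotes a morphism $D^j \to TD$. Leaving the environment and the injections into $D$ implicit, we put $\sem{x} = x$, $\sem{r} = r$, $\sem{\lambda x.M} = \lambda x.\sem{M}$, and
\begin{align*}
\sem{\kw{return}\ V} &= \ret\sem{V}, \\
\sem{\kw{let}\ x = M\ \kw{in}\ N} &= \bigl(x \leftarrow \sem{M};\ \sem{N}\bigr), \\
\sem{V\,U} &= \app(\sem{V},\sem{U}), \\
\sem{\kappa(V_1,\ldots,V_j)} &= \bigl(r_1 \leftarrow \toreal\sem{V_1};\ \ldots;\ r_j \leftarrow \toreal\sem{V_j};\ \kappa(r_1,\ldots,r_j)\bigr), \\
\sem{\kw{if}\ V\ \kw{then}\ M\ \kw{else}\ N} &= \bigl(r \leftarrow \toreal\sem{V};\ \text{if } r > 0 \text{ then } \sem{M} \text{ else } \sem{N}\bigr).
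\end{align*}
For conditioning we first form the joint distribution
\[
m_{M,V} = \bigl(y \leftarrow \sem{M};\ d \leftarrow \app(\sem{V},y);\ r \leftarrow \toreal(d);\ \ret(r,y)\bigr)
\]
in $T(\R \times D)$, and then put
\[
\sem{\kw{observe}_\nu(M,V)\ \kw{as}\ (x,p)\ \kw{in}\ N} = \bigl((x,t) \leftarrow \dis_\nu(m_{M,V});\ \sem{N}[p := \lambda d.\,t]\bigr).
\]
\end{defi}

Apart from the last clause, this is the usual interpretation of call-by-value in a monad \cite{Moggi91}. By Theorem~\ref{MonadTheorem} it validates $\beta$-conversion for values, the laws of $\kw{let}$, exchange of independent $\kw{let}$s, and all equations between kernels. These laws and Corollary~\ref{DisCor} may be used under $\lambda$-abstraction.

\begin{exa}
Let $\nu$ be Lebesgue measure. Let $M$ draw independent standard normal $a,b$ and return the function $z \mapsto a + bz$, whose denotation we call $\ell(a,b)$. Let $V = \lambda f.\,f\,1$. The change of variables $x = a+b$, $c = (a-b)/2$ is an equation between kernels. It shows that $m_{M,V} = (x \leftarrow \nu;\ y \leftarrow h(x);\ \ret(x,y))$, where
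\[
h(x) = \bigl(\mathrm{score}(\varphi(x));\ c \leftarrow \mathcal{N}(0,\tfrac12);\ \ret \ell(\tfrac{x}{2}+c,\,\tfrac{x}{2}-c)\bigr)
\]
and $\varphi$ is the density of $\mathcal{N}(0,2)$. By \eqref{DisOne}, $\kw{observe}_\nu(M,V)$ binds $p$ to a sampler for $h(x)$, the expected measure on lines through $(1,x)$.
\end{exa}

\section{Operational Semantics and Adequacy}
\label{AdequacySection}

\subsection{Evaluators}
We give a measure-valued semantics in the style of \cite{Borgstrom16}. \emph{Run-time terms} are source terms with one more form of computation, $\kw{post}_\nu(M,V,r)$, where $M$ and $V$ are closed and $r \in \R$. It stands for the posterior at the particular point $r$. The closed run-time values and computations, up to renaming of bound variables, form standard Borel spaces $\Val$ and $\Comp$. Each is a countable disjoint union of spaces $\R^j$, one for each shape of term, and substitution is Borel.

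A \emph{timed kernel} from $\Gamma$ to $A$ is a kernel $K : \Gamma \kto \N \times A$. Timed kernels are sequenced by adding the times, and an ordinary kernel is regarded as taking time $0$. We write $\tick K$ for $K$ with its time increased by one, $K_{<n}$ for its restriction to times less than $n$, and $|K|$ for its marginal on $A$.

\begin{defi}
An \emph{evaluator} is a timed kernel $E$ from $\Comp$ to $\Val$ such that
\begin{align*}
E(\kw{return}\ V) &= \tick\delta_V, \\
E(\kw{let}\ x = M\ \kw{in}\ N) &= \tick\bigl(V \leftarrow E(M);\ E(N[V/x])\bigr), \\
E((\lambda x.M)\,V) &= \tick E(M[V/x]), \\
E(\kappa(r_1,\ldots,r_j)) &= \tick\kappa(r_1,\ldots,r_j), \\
E(\kw{if}\ r\ \kw{then}\ M\ \kw{else}\ N) &= \tick E(M) \text{ if } r > 0, \text{ and } \tick E(N) \text{ otherwise}, \\
E(\kw{observe}_\nu(M,V)\ \kw{as}\ (x,p)\ \kw{in}\ N) &= \tick\bigl(r \leftarrow \nu;\ E(N[r/x,\ \lambda z.\kw{post}_\nu(M,V,r)/p])\bigr), \\
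E(\kw{post}_\nu(M,V,r)) &= \tick\, l_\nu(M,V,r),
\end{align*}
and $E$ is $0$ on all other computations. Here $l_\nu$ is a density with respect to $\nu$ of
\[
J(M,V) = \bigl(U \leftarrow E(M);\ U' \leftarrow E(V\,U);\ \text{if } U' \in \R \text{ then } \delta_{(U',U)} \text{ else } 0\bigr),
\]
regarded as a kernel $\Comp \times \Val \kto \R \times (\N \times \Val)$.
\end{defi}

Evaluators exist. Every clause starts with $\tick$, so the part of $E$ at time $n+1$ can be defined from the parts at times at most $n$. At this step we choose, by Lemma~\ref{DensityLemma}~(i), a density of the part of $J$ at time $n$. The sum of these choices over $n$ is a density of $J$. Evaluators are far from unique. In particular, the choices on null sets may depend on the text of $M$, and later choices depend on earlier ones.

Write $o$ for both of the maps $\Val \to \R + 1$ and $D \to \R + 1$ that keep real numbers and send all functions to the extra point.

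\begin{thm}[Adequacy]
\label{AdequacyTheorem}
For every evaluator $E$ and every closed source computation $M$, the measures $o_*|E(M)|$ and $To(\sem{M})$ on $\R + 1$ are equal.
\end{thm}

Since the interpretation is compositional, we obtain the following.

\begin{cor}
Let $M$ and $N$ be source computations, possibly open, with $\sem{M} = \sem{N}$. Then $o_*|E(C[M])| = o_*|E'(C[N])|$ for every closing source context $C$ and all evaluators $E$ and $E'$. \qed
\end{cor}

Terms containing $\kw{post}$ have no denotation, so we cannot argue that evaluation preserves denotations. Instead we prove each of the two inequalities by a logical relation.

\subsection{Two Liftings of Relations}
A \emph{relation} $R$ between a standard Borel space $A$ and an rv-domain $Y$ is a family of subsets $R(\Gamma) \subseteq A(\Gamma) \times Y(\Gamma)$ that is stable under restriction along Borel maps and is \emph{local}. This means that a pair is related whenever its restrictions to the parts of a countable partition are related. We write $\Delta$ for the equality relation between $\R$ and $\R$.

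\begin{defi}
Let $K$ be a timed kernel from $\Gamma$ to $A$, and let $t \in TY(\Gamma)$.
\begin{enumerate}[(i)]
\item Let $(R_n)_{n \in \N}$ be a decreasing sequence of relations. The pair $(K,t)$ is in its \emph{lower lifting} at $n$ if there is a \emph{witness}, consisting of $k : \Gamma \kto \Omega$, $c : \Omega \to \{0,\ldots,n-1\}$, $a \in A(\Omega)$ and $y \in Y(\Omega)$, such that
\[
(c,a)_*k = K_{<n}, \qquad [k,y] \leq t,
\]
and the restriction of $(a,y)$ to $c^{-1}(j)$ is in $R_{n-j}$ for each $j < n$.
\item Let $R$ be a single relation. Let $G(K)$ be the set of generators $[k,y]$ such that $a_*k \leq |K|$ for some $a$ with $(a,y) \in R$. The pair $(K,t)$ is in the \emph{upper lifting} of $R$ if $t$ is in the least inductive set containing $G(K)$.
\end{enumerate}
\end{defi}

To treat both cases together, we give the single relation in (ii) the index $\infty$, with the convention that $\infty < \infty$. Indices then range over $\N$ in the lower case and over $\{\infty\}$ in the upper case, and $\overline{R}_n$ denotes either lifting.

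\begin{lem}
\label{LiftingLemma}
Both liftings have the following properties.
\begin{enumerate}[(i)]
\item $\overline{R}_n$ is local and decreases with $n$. It contains $(0,0)$, and it contains $(\delta_a,\eta(y))$ whenever $(a,y) \in R_n$.
\item If $(K,t) \in \overline{R}_i$ for all $i < n$, then $(\tick K,t) \in \overline{R}_n$.
\item If $(K,t) \in \overline{R}_n(\Omega)$ and $k : \Gamma \kto \Omega$, then $(K \circ k,\int_k t) \in \overline{R}_n(\Gamma)$. In particular $\overline{R}_n$ is stable under restriction.
\item Let $(Q_n)$ relate $B$ to $Z$, let $L$ be a timed kernel from $\Gamma \times A$ to $B$, and let $h \in (Y \to TZ)(\Gamma)$. Suppose that
\[
\bigl(L \cdot (g,a),\ (h \cdot g)(y)\bigr) \in \overline{Q}_i(\Omega)
\]
for all $i \leq n$, $g : \Omega \to \Gamma$ and $(a,y) \in R_i(\Omega)$. If $(K,t) \in \overline{R}_n(\Gamma)$, then $(K;L,\ t \bind h) \in \overline{Q}_n(\Gamma)$, where $(K;L)(\gamma) = (a \leftarrow K(\gamma);\ L(\gamma,a))$.
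\item Let $(K,t) \in \overline{(\Delta \times R)}_n(\Gamma)$. Let $l$ be a density of $K : \Gamma \kto \R \times (\N \times A)$, and let $h \in TY(\Gamma \times \R)$ satisfy $\cls\,h = \partial t$. Then the restriction of $(l,h)$ to some full set $W$ is in $\overline{R}_n(W)$.
\end{enumerate}
\end{lem}
\begin{proof}
\emph{The lower lifting.} Taking $\Omega = \emptyset$ shows that $(0,0)$ is related at every $n$, and that every pair is related at $n = 0$. For the rest of (i), witnesses are glued by taking disjoint unions of their spaces $\Omega$, a witness at $n$ restricts to one at $i \leq n$ on the set where $c < i$, and $(\delta,0,a,y)$ is a witness for $(\delta_a,\eta(y))$. For (ii), add one to $c$ in a witness at $n-1$. For (iii), compose the kernel of the witness with $k$.

For (iv), take a witness $(k,c,a,y)$ for $(K,t)$. After replacing $\Omega$ by $\Gamma \times \Omega$, we may assume that $k$ lies over some $g$. On $\Omega_j = c^{-1}(j)$ the hypothesis gives a witness $(k_j,c_j,b_j,z_j)$ at $n-j$, with $k_j : \Omega_j \kto \Omega'_j$. Glue the $k_j$, $j + c_j$, $b_j$ and $z_j$ to obtain $k' : \Omega \kto \bigsqcup_j \Omega'_j$ and $c',b,z$. Then $(c',b)_*(k' \circ k) = (K;L)_{<n}$, and $(b,z)$ is in $Q_{n-i}$ on the set where $c' = i$. By \eqref{BindEqn},
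\[
[k' \circ k,z] = \textstyle\int_k [k',z] \leq \int_k (h \cdot g)(y) = [k,y] \bind h \leq t \bind h.
\]
So $(k' \circ k,c',b,z)$ is the required witness.

For (v), a witness for $(K,t)$ has the form $(k,c,(\xi,a),(\xi,y))$. Let $l'$ be a density of $(\xi,\id)_*k$. Both $(c,a)_*l'$ and $l_{<n}$ are densities of $K_{<n}$, so they agree on a full set. By \eqref{PartialEqn} and monotonicity of $\partial$, we have $[l',y] \leq h$ on a full set. On the intersection of these sets, $(l',c,a,y)$ is a witness for $(l,h)$.

\emph{The upper lifting.} Here (ii) is trivial, and in (i) only locality needs an argument. Let $\Gamma = \bigsqcup_i \Gamma_i$, let $G_i$ be the set $G$ for the restriction of $K$ to $\Gamma_i$, and let $C_i$ be its inductive closure. Since $R$ is local, $G(K)$ contains $\prod_i G_i$. By induction on $j$, the inductive closure of $G(K)$ contains $C_0 \times \dots \times C_j \times \prod_{i > j} G_i$. Each $G_i$ contains $0$, so every element of $\prod_i C_i$ is the supremum of an increasing sequence of such elements. For (iii), the continuous map $\int_k$ sends $G(K)$ into $G(K \circ k)$.

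For (iv), by continuity of $\bind$ we may assume that $t = [k,y]$, where $(a,y) \in R$, $a_*k \leq |K|$, and $k$ lies over some $g$. The hypothesis, (iii) and \eqref{BindEqn} show that $t \bind h$ is related to $(L \cdot (g,a)) \circ k$. Since $|(L \cdot (g,a)) \circ k| \leq |K;L|$, it is also related to $K;L$.

For (v), fix $K$ and $l$, and consider the set of $t$ for which the conclusion holds; this does not depend on the choice of $h$. Let $t = [k,(\xi,y)] \in G(K)$, with $(\xi,a)_*k \leq |K|$ and $(a,y) \in R$, and let $l'$ be a density of $(\xi,\id)_*k$. On a full set we have $h = [l',y]$ and, by Lemma~\ref{DensityLemma}, $a_*l' \leq |l|$. So the set contains $G(K)$. If $t_i$ is an increasing sequence in the set with supremum $t$, then by continuity of $\partial$ there is one full set on which all the $(l,h_i)$ are related and $h_i$ increases to $h$. So the set is inductive.
\end{proof}

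\subsection{The Logical Relations}
Fix an evaluator $E$. For an abstraction $v = \lambda x.M$ and a value $w$, write $v * w$ for $M[w/x]$. We use the same notation for Borel families of terms.

\begin{lem}
\label{RelationLemma}
For each of the two liftings there are relations $R_n$ between $\Val$ and $D$ with the following property. A pair $(v,d)$ is in $R_n(\Gamma)$ iff there is a Borel partition $\Gamma = \Gamma_0 \sqcup \Gamma_1$ such that
\begin{enumerate}[(i)]
\item on $\Gamma_0$, $v$ and $d$ are the same real-valued map;
\item on $\Gamma_1$, $v$ is a family of abstractions, $d$ is in $F$, and
\[
\bigl(E((v \cdot g) * w),\ (d \cdot g)(e)\bigr) \in \overline{R}_i(\Omega)
\]
for all $i < n$, $g : \Omega \to \Gamma_1$ and $(w,e) \in R_i(\Omega)$.
\end{enumerate}
\end{lem}
\begin{proof}
By Lemma~\ref{LiftingLemma}~(i) and (iii), the stated condition is local and stable under restriction. In the lower case it defines a decreasing sequence by recursion on $n$, because $\overline{R}_i$ involves only those $R_j$ with $j \leq i$.

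In the upper case we follow \cite{Pitts96}. The relations between the space of closed abstractions and $F$ form a complete lattice. For such a relation $\Phi$, let $\Delta + \Phi$ be the relation between $\Val$ and $D$ that is equality on the real part and $\Phi$ on the function part. Let $\Psi(\Phi,\Phi')$ be the relation defined by (ii), with $(w,e)$ ranging over $\Delta + \Phi$ and the result required to be in the upper lifting of $\Delta + \Phi'$. The operator $\Psi$ is antitone in $\Phi$ and monotone in $\Phi'$. Tarski's fixed-point theorem therefore gives $\Phi^-$ and $\Phi^+$ with
\[
\Phi^- = \Psi(\Phi^+,\Phi^-), \qquad \Phi^+ = \Psi(\Phi^-,\Phi^+).
\]
We show by induction on $j$ that $(v,f) \in \Phi^-$ implies $(v,\varepsilon_j(f)) \in \Phi^+$, with $\varepsilon_j$ as in Proposition~\ref{ReflexiveProp}. For $j = 0$ this holds because $0 \in G(K)$ for every $K$. For the inductive step, let $(v,f) \in \Phi^-$ and $(w,e) \in \Delta + \Phi^-$, leaving restrictions implicit. Put $e' = (\id + \varepsilon_j)(e)$. By the inductive hypothesis $(w,e') \in \Delta + \Phi^+$, so $(E(v * w),f(e'))$ is in the lifting of $\Delta + \Phi^-$. Again by the inductive hypothesis, the continuous map $T(\id + \varepsilon_j)$ sends the set $G(E(v*w))$ for $\Delta + \Phi^-$ into the corresponding set for $\Delta + \Phi^+$. So $(E(v * w),\varepsilon_{j+1}(f)(e))$ is in the lifting of $\Delta + \Phi^+$, as required.

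For fixed $v$, the set of $f$ with $(v,f) \in \Phi^+$ is inductive, by the definition of $\Psi$. As $\sup_j \varepsilon_j = \id$, we get $\Phi^- \subseteq \Phi^+$. By symmetry the two are equal, and we take $R_\infty = \Delta + \Phi^+$.
\end{proof}

\begin{lem}
\label{FundamentalLemma}
Take either lifting, and let $(v_1,d_1),\ldots,(v_j,d_j) \in R_n(\Gamma)$. For all source terms $V$ and $M$ with free variables among $x_1,\ldots,x_j$,
\[
\bigl(V[\vec v],\ \sem{V}(\vec d)\bigr) \in R_n(\Gamma) \qquad\text{and}\qquad \bigl(E(M[\vec v]),\ \sem{M}(\vec d)\bigr) \in \overline{R}_n(\Gamma).
\]
\end{lem}
\begin{proof}
We use induction on the term, for all $n$, $\Gamma$, $\vec v$ and $\vec d$ at once. The numerals (i)--(v) refer to Lemma~\ref{LiftingLemma}. By (i) and (ii), applying $\tick$ to the kernel preserves membership of $\overline{R}_n$.

\emph{Values.} Variables and constants are immediate. For $\lambda x.M$, let $i < n$, $g : \Omega \to \Gamma$ and $(w,e) \in R_i(\Omega)$. The restricted environment is in $R_i(\Omega)$, and the inductive hypothesis for $M$ gives the condition in Lemma~\ref{RelationLemma}.

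\emph{Application.} We show that $(v,d),(w,e) \in R_n(\Gamma)$ implies $(E(v\,w),\app(d,e)) \in \overline{R}_n(\Gamma)$. By locality we may treat $\Gamma_0$ and $\Gamma_1$ separately. On $\Gamma_0$ both components are $0$. On $\Gamma_1$ we have $E(v\,w) = \tick E(v * w)$, so Lemma~\ref{RelationLemma} and (ii) apply.

\emph{Sequencing and primitives.} The case of $\kw{return}$ is (i), and the case of $\kw{let}$ is (iv). For $\kappa$ and $\kw{if}$, both components are $0$ on the part of $\Gamma$ where some argument is not real. On the remainder, the arguments on the two sides are the same real-valued maps. For $\kw{if}$, partition by the sign of the argument and use locality. For $\kappa$, the inclusions $\iota$ of $\R$ in $\Val$ and in $D$ are related, so $(\delta_\iota,\eta(\iota)) \in \overline{R}_n(\R)$, and we apply (iii).

\emph{Conditioning.} Consider $\kw{observe}_\nu(M,V)\ \kw{as}\ (x,p)\ \kw{in}\ N$, and put $M' = M[\vec v]$ and $V' = V[\vec v]$. The inductive hypotheses for $M$ and $V$, the application case, and two uses of (iv) together with (i) give
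\[
\bigl(J(M',V'),\ m_{M,V}(\vec d)\bigr) \in \overline{(\Delta \times R)}_n(\Gamma).
\]
By Lemma~\ref{DensityLemma}~(iv), $l(\gamma,r) = l_\nu(M'(\gamma),V'(\gamma),r)$ is a density of $J(M',V')$. Choose $h$ with $\cls\,h = \partial(m_{M,V}(\vec d))$. By (v), $(l,h) \in \overline{R}_n(W)$ for some full $W \subseteq \Gamma \times \R$.

Let $P \in \Val(W)$ be the family $(\gamma,r) \mapsto \lambda z.\kw{post}_\nu(M'(\gamma),V'(\gamma),r)$. Since $E((P \cdot g) * w) = \tick(l \cdot g)$ for all $g$ and $w$, we have $(P,\lambda d.\,h) \in R_n(W)$. The inductive hypothesis for $N$, at $W$, now gives
\[
\bigl(E(N[\vec v \cdot \pi_\Gamma,\ \pi_\R/x,\ P/p]),\ \ \sem{N}(\vec d \cdot \pi_\Gamma,\ \pi_\R,\ \lambda d.\,h)\bigr) \in \overline{R}_n(W).
\]
Apply (iii) with the kernel $\nu_W$, and then apply $\tick$. The first component becomes the evaluation of the $\kw{observe}$ term, because $W$ is full. The second becomes its denotation, by the definition of $\run$ and \eqref{BindEqn}, because $\nu_W$ lies over $\pi_\Gamma$.
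\end{proof}

\begin{proof}[Proof of Theorem~\ref{AdequacyTheorem}]
Apply Lemma~\ref{FundamentalLemma} with $\Gamma = 1$. If $(a,y)$ is in any $R_n$ then $o(a) = o(y)$, so $To[k,y] = o_*a_*k$ for every $k$. A witness for the lower lifting at $n$ therefore shows that $o_*|E(M)_{<n}| \leq To(\sem{M})$. Letting $n$ increase gives $o_*|E(M)| \leq To(\sem{M})$. For the upper lifting, the set of $t$ with $To(t) \leq o_*|E(M)|$ is inductive and contains $G(E(M))$, so it contains $\sem{M}$.
\end{proof}

\section{Limits on Conditioning}
\label{LimitsSection}
We finish by showing why the primitive has the form it has. None of the results in this section depends on our particular model. Let $S = 2^\N$, and let $\nu$ be the fair coin measure on $S$. The first proposition is a variant of the familiar fact that a lifting of Lebesgue measure cannot preserve countable joins. It shows that $\partial$ does not factor through $\cls$, even for $Y = 1$.

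\begin{prop}
There is no function $c(m,x) \in [0,\infty]$, defined for measures $m \leq \nu$ and points $x \in S$, that is Scott continuous in $m$ and such that $c(m,-)$ is always a version of $dm/d\nu$.
\end{prop}
\begin{proof}
For a cylinder $U$, let $m_U$ be the restriction of $\nu$ to $S \setminus U$. There are countably many cylinders, so almost every $x$ satisfies $c(\nu,x) = 1$, and $c(m_U,x) = 0$ for all cylinders $U$ containing $x$. As $U$ shrinks to such an $x$, the measures $m_U$ increase to $\nu$. This contradicts continuity.
\end{proof}

Next we consider normalization. For a probability measure $m$ on $S \times 2$, let $p_m(x)$ be the conditional probability of $1$ given $x$, and let $q(m)$ be the measure $p_m^2\,m_S$ on $S$. Suppose we had a version of $\dis$ that drew $x$ from $m_S$ and returned the normalized posterior. Then we could define $q$ by sampling twice from the posterior, returning $x$ if both samples are $1$, and diverging otherwise.

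\begin{prop}
The map $q$ has no Scott-continuous extension to the subprobability measures on $S \times 2$.
\end{prop}
\begin{proof}
Suppose it has one. Let $m = \nu \otimes \delta_1$, so that $q(m) = \nu$, and let $0 < \epsilon < 1$. For each cylinder $U$ of length $n$, the probability measure $m' = (1-\epsilon)m + \epsilon 2^n (1_U\nu) \otimes \delta_0$ is above $(1-\epsilon)m$. Hence
\[
q((1-\epsilon)m)(U) \leq q(m')(U) = \frac{2^{-n}(1-\epsilon)^2}{1-\epsilon+\epsilon 2^n} \leq \frac{4^{-n}}{\epsilon}.
\]
Summing over the $2^n$ cylinders and letting $n$ grow gives $q((1-\epsilon)m) = 0$. Letting $\epsilon$ decrease to $0$ gives $q(m) = 0$, a contradiction.
\end{proof}

At first order, one can obtain posteriors as functions by giving up Scott continuity, as (K2) shows. At higher types even this does not help. Let $\mathcal{C}$ be a cartesian closed category with a commutative monad $T$. Say that it \emph{interprets Borel probability} if there is a functor $\Sb \to \mathcal{C}$ preserving finite products, which extends to a symmetric monoidal functor from probability kernels to the Kleisli category of $T$, and if $\ret 0 \neq \ret 1$ in $T2$. Equations between Borel maps, and between probability kernels, then hold in $\mathcal{C}$. We do not assume that the functors are full, or that $\mathcal{C}$ is ordered. Quasi-Borel spaces and $\RV$ are examples.

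The next proof represents a tail equivalence class as a function. Tail events are a classical source of badly behaved conditional distributions \cite{BD75}. Here, however, the observation is just a uniformly distributed point of $S$, and each of the joint distributions involved has an obvious disintegration.

\begin{thm}
\label{NoFunctionTheorem}
Let $(\mathcal{C},T)$ interpret Borel probability, and let $Y = (S \to 2)$. For a variable $h : S \to Y$, put $m_h = (x \leftarrow \nu;\ \ret(x,h(x)))$. There is no morphism $c : T(S \times Y) \times S \to TY$ such that
\begin{equation}
\label{CondEqn}
\bigl(x \leftarrow \nu;\ y \leftarrow c(m_h,x);\ \ret(x,y)\bigr) = m_h.
\end{equation}
\end{thm}
\begin{proof}
Write $\oplus$ for coordinatewise addition modulo $2$, and define $\tau : S \to Y$ by
\[
\tau(s) = \lambda s'.\ \textstyle\limsup_n\, (s \oplus s')_n.
\]
If two Borel maps $b,b' : \Gamma \to S$ differ in only finitely many coordinates at each point of $\Gamma$, then $\tau \circ b = \tau \circ b'$, because these are transposes of the same Borel map $\Gamma \times S \to 2$.

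Let $A$ be the space of labellings of the finite binary words by bits, with its fair coin measure $\alpha$. For $a \in A$ and $x \in S$, let $a[x] \in S$ be the sequence of labels of the prefixes of $x$. Let $a^x \in A$ be obtained from $a$ by flipping all of these labels. Define $m : A \to T(S \times Y)$ by
\[
m(a) = \bigl(x' \leftarrow \nu;\ \ret(x',\tau(a[x']))\bigr).
\]

We claim that $m(a^x) = m(a)$, as morphisms on $A \times S$. Let $b(a,x,x')$ be $a^x[x']$ if $x' \neq x$, and $a[x']$ if $x' = x$. As $\nu$ has no atoms,
\[
\bigl(x' \leftarrow \nu;\ \ret(x',a^x[x'])\bigr) = \bigl(x' \leftarrow \nu;\ \ret(x',b(a,x,x'))\bigr)
\]
is an equation between probability kernels. Distinct sequences have finitely many common prefixes, so $b(a,x,x')$ always differs from $a[x']$ in only finitely many coordinates. Hence $\tau(b(a,x,x')) = \tau(a[x'])$, and the claim follows.

Now suppose that $c$ exists. For $i \in \{0,1\}$ let $\bar\imath$ be the constant sequence, and consider
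\[
P_i = \bigl(a \leftarrow \alpha;\ x \leftarrow \nu;\ y \leftarrow c(m(a),x);\ \ret y(a[x] \oplus \bar\imath)\bigr).
\]
By \eqref{CondEqn} with $h = \lambda x.\,\tau(a[x])$, we may replace $y$ by $\tau(a[x])$. Since $\tau(s)(s \oplus \bar\imath) = i$, this gives $P_i = \ret i$. On the other hand, the map $(a,x) \mapsto (a^x,x)$ preserves $\alpha \otimes \nu$. It leaves $x$ and $m(a)$ unchanged, and it replaces $a[x]$ by $a[x] \oplus \bar 1$. Therefore $P_0 = P_1$, a contradiction.
\end{proof}

\section{Conclusions}
Exact conditioning can be added to the untyped probabilistic $\lambda$-calculus while keeping the usual equations, an ordinary domain-theoretic account of recursion, and agreement with an operational semantics. What makes this possible is that the posterior is treated as a domain-valued random variable modulo null sets. In that form, disintegration is determined as the upper adjoint of integration, at every type.

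Some questions remain. We have not addressed full abstraction, and we do not know whether Corollary~\ref{DisCor} holds for the monad of \cite{VKS19}. Our observations lie in standard Borel spaces, although the quantities being inferred are arbitrary. Finally, a denotational account of normalized conditioning inside recursive definitions would have to use maps that are not Scott continuous, and so would need a different construction of the reflexive domain.

\end{document}
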